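\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\ZZ{\mathbb Z}\def\CC{\mathbb C}
\def\cC{\mathcal C}\def\cW{\mathcal W}\def\cU{\mathcal U}\def\cG{\mathcal G}
\def\p{\partial}\def\ep{\varepsilon}
\def\Res{\mathop{\rm Res}}\def\CT{{\rm CT}}\def\Re{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf Holomorphic modular graph forms and\\[4pt] Laplace equations at all loop orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the map from graphs to holomorphic modular forms whose study was left open in the lecture notes of D'Hoker and Kaidi. For any graph with $L$ loops, the lattice sum over holomorphic momenta is the constant term of an explicit sum over spanning trees. Multiplied by $L!$, it is an integer polynomial of degree at most $L$ in the Eisenstein series. With external momenta, the same formula reduces a holomorphic subgraph of any loop order in one step. Dihedral graphs with all exponents two give the modular forms by which Kaneko and Zagier lifted the supersingular polynomial. We also extend the Laplace equations of two-loop modular graph functions to every graph. In weight $w$, and modulo explicit lower-loop sources, the Laplacian is diagonalizable with eigenvalues $s(s-1)$ for $1\le s\le w-L+1$, and the multiplicities are bounded in terms of the Tutte polynomial.
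\end{abstract}

\section{Introduction}

Assign to each edge of a graph a non-zero momentum in the lattice $\Lambda=\ZZ+\tau\ZZ$, impose conservation at every vertex, and sum a product of negative powers of the momenta and their conjugates. The result is a \textit{modular graph form}. One-loop graphs give Eisenstein series. Graphs with more loops make up the low energy expansion of closed string amplitudes at genus one. Section 9 of the lecture notes \cite{DK} presents the theory and leaves two matters unsettled.

The first concerns graphs in which no conjugate momenta appear. The sum is then a holomorphic modular form, so that one obtains a map from decorated graphs to polynomials in $G_4$ and $G_6$. The description of this map is posed as an open problem in subsection 9.4.3 of \cite{DK}. Theorem \ref{tree} below gives the map in closed form, for every graph and all exponents for which the sum converges absolutely. Theorem \ref{map} bounds the degree and the denominators of the answer by the loop number alone. For $n$ parallel edges with exponent two, the formula collapses to
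\begin{equation}
\sum_{\substack{p_1+\cdots+p_n=0\\ p_r\in\Lambda\setminus\{0\}}}\frac{1}{p_1^2\cdots p_n^2}
=\frac{n!}{(2n+1)!!}\,\Res_{v=0}\,\wp(v)^{n+\frac12}.
\end{equation}
When $2n+1$ is prime, the residue on the right reduces to the Hasse invariant.

The second concerns differential equations. By Theorem 9.1 of \cite{DK}, which is due to D'Hoker, Green and Vanhove \cite{DGV}, two-loop modular graph functions obey a finite system of inhomogeneous Laplace equations with eigenvalues $s(s-1)$. The notes observe that the corresponding system does not close at higher loop order. Theorem \ref{laplace} shows that a finite system exists for every graph. Its sources are derivatives of holomorphic Eisenstein series times modular graph forms with fewer loops. The obstacle is that momentum conservation produces divergent sums at intermediate stages. Theorem \ref{reg} gives all these sums a canonical value.

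The extension is incomplete in one respect: we bound the multiplicities of the eigenvalues but do not determine them. At two loops, the result of \cite{DGV} remains the more precise one.

\section*{Organization}

Section 2 fixes notation and provides two elementary lemmas. Section 3 derives the spanning tree formula, and section 4 applies it to holomorphic modular graph forms. Section 5 constructs the regularization, which section 6 uses to obtain the Laplace equations. Earlier work is discussed in the bibliographical notes that close each section.

\section{Graphs, trees, and the Kronecker function}

In this section we introduce the data attached to a spanning tree, recall the Fourier series of the Kronecker function, and prove a partial fraction identity for graphs.

\subsection{Flows and spanning trees}

A graph $\Gamma$ has $R$ oriented edges, none of which joins a vertex to itself. Its incidence matrix is also denoted $\Gamma$. The \textit{divergence} of $u\in\CC^R$ is $\Gamma u$, and $u$ is a \textit{flow} if $\Gamma u=0$. The space of flows has dimension $L$, the number of loops. An oriented cycle is identified with a flow whose entries are $0,\pm1$.

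Let $\Gamma$ be connected and let $T$ be a spanning tree. Each edge $e\notin T$ closes a unique cycle $c^T_e$ with $T$, which we orient along $e$. Take $x,z\in\CC^R$, and external momenta $q_v\in\Lambda$ at the vertices with $\sum_vq_v=0$. We define vectors $X^T$ and $Q^T$ supported on $T$, and numbers $Z^T_e$, by
\begin{equation}
\Gamma X^T=\Gamma x,\qquad \Gamma Q^T=q,\qquad Z^T_e=c^T_e\cdot z .
\end{equation}
Each $X^T_f$ with $f\in T$, and each $Z^T_e$ with $e\notin T$, is a non-zero linear form with coefficients $0,\pm1$. The solutions $p\in\Lambda^R$ of $\Gamma p=q$ are
\begin{equation}\label{param}
p=Q^T+\sum_{e\notin T}p_e\,c^T_e ,
\end{equation}
where the $L$ momenta $p_e\in\Lambda$ are arbitrary.

\subsection{The Kronecker function}

We write $\tau=\tau_1+i\tau_2$, $\Lambda'=\Lambda\setminus\{0\}$ and $\Sigma=\CC/\Lambda$. The Eisenstein series are $G_k=\sum_{p\in\Lambda'}p^{-k}$ for even $k\ge4$, and $\hat G_2$ is the limit of $\sum_{p\in\Lambda'}p^{-2}|p|^{-2\ep}$ as $\ep\to0^+$. The Weierstrass functions $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ satisfy, for $p\in\Lambda$ (see \cite{Weil}),
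\begin{equation}\label{zeta}
\zeta(x)=\frac1x-\sum_{k\ge4}G_k\,x^{k-1},\qquad
\zeta(x+p)=\zeta(x)+\eta(p),\qquad
\eta(p)=\hat G_2\,p+\frac{\pi}{\tau_2}\,\bar p .
\end{equation}
The characters of $\Sigma$ are $\chi_z(p)=\exp\{\frac{\pi}{\tau_2}(p\bar z-\bar pz)\}$. We need two versions of the Kronecker function,
\begin{equation}
\Phi(z,x)=\frac{\sigma(z+x)}{\sigma(z)\,\sigma(x)},\qquad
\Omega(z,x)=\Phi(z,x)\exp\Big\{-x\Big(\hat G_2\,z+\frac{\pi}{\tau_2}\bar z\Big)\Big\}.
\end{equation}
The product $zx\,\Phi(z,x)$ is holomorphic near $z=x=0$.

\begin{lem}\label{kron}
For $x\notin\Lambda$, the function $z\mapsto\Omega(z,x)$ is integrable on $\Sigma$, and its Fourier series is $\sum_{p\in\Lambda}\chi_z(p)/(p+x)$.
\end{lem}

To prove the lemma, note that $\Phi(z+p,x)=e^{\eta(p)x}\Phi(z,x)$, so that $\Omega$ is periodic in $z$. Its only singularity is $1/z$ at the origin. Hence $(\p_{\bar z}+\pi x/\tau_2)\Omega=\pi\delta$, where $\delta=\tau_2^{-1}\sum_p\chi_z(p)$. The claim follows from $\p_{\bar z}\chi_z(p)=(\pi p/\tau_2)\chi_z(p)$.

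\subsection{Partial fractions on a graph}

\begin{lem}\label{gaudin}
Let $\Gamma$ be connected. Suppose that the sum of the entries of $d=\Gamma u$ over any non-empty proper set of vertices is non-zero. Let $U^T$ be supported on $T$ with divergence $d$. Then, if no $u_r$ vanishes,
\begin{equation}
\prod_{r=1}^R\frac1{u_r}=\sum_T\ \prod_{f\in T}\frac1{U^T_f}\ \prod_{e\notin T}\frac1{u_e},
\end{equation}
where the sum is over all spanning trees.
\end{lem}

We must show that the polynomial $P(u)=\sum_T\prod_{f\in T}u_f/U^T_f$ equals $1$ on the affine space $\Gamma u=d$. For $L=0$ this is clear, and we proceed by induction on $L$. Let $R'$ be the number of edges that are not bridges. A bridge $f$ has $u_f=U^T_f$, so $P$ has degree at most $R'-L$.

If $e$ is not a bridge, the restriction of $P$ to the hyperplane $u_e=0$ is the corresponding polynomial for $\Gamma\setminus e$, and so equals $1$. These $R'$ hyperplanes are distinct. Indeed, if those of $e$ and $e'$ coincided, then $e'$ would be a bridge of $\Gamma\setminus e$. On $u_e=0$ the value of $u_{e'}$ would then be a partial sum of $d$, up to sign, and hence non-zero. Thus $P-1$ vanishes on more hyperplanes than its degree allows, and $P=1$.

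\subsection*{$\bullet$ Bibliographical notes}

Both lemmas are known, and the proofs are included for completeness. Lemma \ref{kron} goes back to Kronecker \cite{Weil}. Lemma \ref{gaudin} is the identity with which Gaudin \cite{Gau} evaluated frequency sums in thermal perturbation theory.

\section{The spanning tree formula}

In this section we evaluate the lattice sum of any connected graph whose edges carry only holomorphic momenta. For an array $A=[a_1,\dots,a_R]$ of positive integers, with sum $w$, we set
\begin{equation}\label{H}
H_\Gamma[A|q]=\sum_{\substack{p\in(\Lambda')^R\\ \Gamma p=q}}\ \prod_{r=1}^R\frac1{p_r^{a_r}} .
\end{equation}
We assume throughout sections 3 and 4 that this sum converges absolutely. This holds, for example, when all $a_r\ge2$. For $q\neq0$, the sum (\ref{H}) is the factor that a holomorphic subgraph contributes to a larger modular graph form.

\subsection{Evaluation as a constant term}

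Consider a power series in $x,z\in\CC^R$ divided by a product of linear forms in $x$ and linear forms in $z$. We expand the inverse linear forms in the region $|x_1|\ll\cdots\ll|x_R|$, $|z_1|\ll\cdots\ll|z_R|$, and denote by $\CT$ the coefficient of $x^0z^0$.

\begin{thm}\label{tree}
For every connected graph,
\begin{equation}\label{main}
H_\Gamma[A|q]=(-1)^{w-R}\ \CT\ \prod_{r=1}^Rx_r^{1-a_r}\sum_T\ \prod_{f\in T}\frac{e^{-z_f\,\eta(Q^T_f)}}{Q^T_f+X^T_f}\ \prod_{e\notin T}\Phi(Z^T_e,x_e).
\end{equation}
\end{thm}

To prove the theorem, we twist the sum by characters, evaluate the twisted sum, and then remove the twist. Let $x$ lie on the torus $|x_r|=3^r\delta$, with $\delta$ small. There, every non-zero linear form with coefficients $0,\pm1$ is dominated by its last variable and takes no value in $\Lambda$. Lemma \ref{gaudin} therefore applies to $u=p+x$ whenever $p\in\Lambda^R$ and $\Gamma p=q$, with $U^T=Q^T+X^T$. By (\ref{param}),
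\begin{equation}
\prod_{r}\chi_{z_r}(p_r)=\prod_{f\in T}\chi_{z_f}(Q^T_f)\prod_{e\notin T}\chi_{Z^T_e}(p_e).
\end{equation}
Lemmas \ref{kron} and \ref{gaudin} now show that the integrable function
\begin{equation}\label{K}
K(x,z)=\sum_T\ \prod_{f\in T}\frac{\chi_{z_f}(Q^T_f)}{Q^T_f+X^T_f}\ \prod_{e\notin T}\Omega(Z^T_e,x_e)
\end{equation}
of $z\in\Sigma^R$ has the Fourier series $\sum_{\Gamma p=q}\prod_r\chi_{z_r}(p_r)/(p_r+x_r)$. Vanishing momenta are included in this series. We are only comparing Fourier coefficients, so no rearrangement of conditionally convergent sums is involved.

Next we extract the coefficient of $\prod_rx_r^{a_r-1}$ by integrating over the torus in $x$. For $a\ge1$, the coefficient of $x^{a-1}$ in $1/(p+x)$ is $(-1)^{a-1}p^{-a}$ if $p\ne0$, and is zero if $p=0$. Hence the coefficient of $\prod_rx_r^{a_r-1}$ in $(-1)^{w-R}K$ agrees almost everywhere with
\begin{equation}
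h(z)=\sum_{\substack{p\in(\Lambda')^R\\ \Gamma p=q}}\ \prod_{r=1}^R\frac{\chi_{z_r}(p_r)}{p_r^{a_r}} .
\end{equation}
By absolute convergence, $h$ is continuous and $h(0)=H_\Gamma[A|q]$.

The individual terms of (\ref{K}) are singular at $z=0$, and the limit must be taken in their sum. Let $D(z)$ be the product of the forms $c\cdot z$ over all cycles $c$, each taken with one orientation, and let $m$ be its degree. Near the origin and away from $D=0$, equation (\ref{K}) gives $h=N(z,\bar z)/D(z)$, where $N$ is a convergent power series in $z$ and $\bar z$. Write $N=\sum_jN_j$, with $N_j$ homogeneous of total degree $j$. Continuity of $h$ along generic rays through the origin implies
\begin{equation}\label{jets}
N_j=0\quad\hbox{for } j<m,\qquad\qquad N_m(z,\bar z)=h(0)\,D(z).
\end{equation}
These are polynomial identities, so they hold with $z$ and $\bar z$ as independent variables. We may therefore replace $\bar z$ by $\lambda z$ for any $\lambda\in\CC$, and the part of $N(z,\lambda z)/D(z)$ of degree zero is still the constant $h(0)$. The choice $\lambda=-\tau_2\hat G_2/\pi$ turns $\Omega$ into $\Phi$, and turns $\chi_z(Q)$ into $e^{-z\eta(Q)}$. This gives (\ref{main}) and completes the proof.

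\subsection{Degree and denominators}

\begin{thm}\label{integral}
The quantity $L!\,H_\Gamma[A|q]$ is a polynomial with integer coefficients in the $G_k$ with $k\ge4$, the $\eta(Q^T_f)$, and the inverses of those $Q^T_f$ that do not vanish. Its total degree in the $G_k$ and the $\eta(Q^T_f)$ is at most $L$.
\end{thm}

To see this, we expand $\ln\sigma(x+z)$ and $\ln(\sigma(z)/z)$ in powers of $z$ using (\ref{zeta}), and obtain
\begin{equation}
z\,\Phi(z,x)=\exp\sum_{j\ge1}\frac{z^j}{j}\,\kappa_j(x),\qquad
\kappa_j(x)=\frac{(-1)^{j-1}}{x^{j}}-\sum_{k>j}\binom{k-1}{j-1}G_k\,x^{k-j},
\end{equation}
where $k\ge4$ is even. By the cycle index formula for the symmetric group, $m!$ times the coefficient of $z^m$ in $z\Phi$ is an integer polynomial of degree at most $m$ in the $\kappa_j$. Likewise, $m!$ times the coefficient of $z^m$ in $e^{-z\eta}$ is $(-\eta)^m$.

Each tree in (\ref{main}) contributes $L$ factors $1/Z^T_e$ times a product of $R$ such series. A term of degree zero in $z$ takes from these series orders $m_1,\dots,m_R$ that add up to $L$. Its degree in the $G_k$ and $\eta$ is thus at most $L$, and its denominator $\prod_rm_r!$ divides $L!$. Finally, the expansions of $1/Z^T_e$ and $1/X^T_f$ have integer coefficients, because their dominant variables have coefficient $\pm1$. When $Q^T_f\ne0$, the expansion of $1/(Q^T_f+X^T_f)$ has coefficients in $\ZZ[1/Q^T_f]$. This proves the theorem.

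\subsection*{$\bullet$ Bibliographical notes}

Holomorphic subgraph reduction was introduced in \cite{DG} for loops with two vertices. It was extended to one-loop subgraphs with more vertices in \cite{GK}, and related to the Fay identity in \cite{Ger}. Theorem \ref{tree} treats all the loops of a subgraph at once. For sums over $\ZZ$ rather than $\Lambda$, the counterparts are Gaudin's formula \cite{Gau} and the iterated residue formula of Szenes \cite{Sze}. The elliptic case differs from these in the poles $1/Z^T_e$, which are dealt with in (\ref{jets}). Products of Kronecker functions attached to hyperplane arrangements also underlie the cocycles of \cite{BCG}.

\section{The map from graphs to holomorphic modular forms}

We now set $q=0$ and write $H_\Gamma[A]=H_\Gamma[A|0]$. This is the holomorphic modular form of weight $w$ considered in subsection 9.4.3 of \cite{DK}. We first describe the map in general, and then make it fully explicit for dihedral graphs.

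\subsection{Arbitrary graphs}

All $Q^T_f$ now vanish, and Theorems \ref{tree} and \ref{integral} specialize as follows.

\begin{thm}\label{map}
For a connected graph with $L$ loops,
\begin{equation}\label{vac}
H_\Gamma[A]=(-1)^{w-R}\ \CT\ \prod_{r=1}^Rx_r^{1-a_r}\sum_T\ \prod_{f\in T}\frac1{X^T_f}\ \prod_{e\notin T}\frac{\sigma(Z^T_e+x_e)}{\sigma(Z^T_e)\,\sigma(x_e)} .
\end{equation}
The form $L!\,H_\Gamma[A]$ is an integer linear combination of the products $G_{k_1}\cdots G_{k_m}$ with $m\le L$, all $k_i\ge4$, and $k_1+\cdots+k_m=w$.
\end{thm}

The condition on the weights holds because (\ref{vac}) is homogeneous under rescaling of the lattice. An arithmetic consequence is an analogue for graphs of the theorem of von Staudt and Clausen.

\begin{cor}
The Fourier coefficients of $H_\Gamma[A]/(2\pi i)^w$ are rational, and are integral at every prime $\ell>w+1$. If $\ell=w+1$ is prime, they are integral at $\ell$ except for the constant term, whose denominator contains $\ell$ at most once.
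\end{cor}

Indeed, $L<R\le w$, so $L!$ is prime to $\ell$. The Fourier coefficients of $G_k/(2\pi i)^k$ are $-B_k/k!$ and $2\sigma_{k-1}(n)/(k-1)!$, where $B_k$ is a Bernoulli number and $\sigma_{k-1}$ is a divisor sum. For $k\le w$ these are integral at $\ell$, except that $\ell$ divides the denominator of $B_{\ell-1}$ once. The series $G_w$ can enter Theorem \ref{map} only linearly, and the corollary follows.

\subsection{Dihedral graphs}

The dihedral graph has two vertices joined by $n\ge2$ edges, so that $p_1+\cdots+p_n=0$. We denote its sum by $H[a_1,\dots,a_n]$, and define $P_a(u,v)$ by
\begin{equation}
\sum_{a\ge0}P_a(u,v)\,x^{a-1}=e^{x(u-\zeta(v))}\,\Phi(v,x).
\end{equation}
Taylor expansion of $\ln\sigma(v+x)$ shows that $P_a$ is a polynomial in $u$, $\wp(v)$ and $\wp'(v)$. For example,
\begin{equation}
P_1=u,\qquad P_2=\tfrac12(u^2-\wp),\qquad P_3=\tfrac16(u^3-3u\wp-\wp').
\end{equation}

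\begin{thm}\label{dihedral}
The holomorphic modular graph forms of dihedral graphs are
\begin{equation}
H[a_1,\dots,a_n]=(-1)^{w-n}\ \Res_{v=0}\int_0^{\zeta(v)}du\ \prod_{r=1}^nP_{a_r}(u,v).
\end{equation}
\end{thm}

To prove this, note that a spanning tree is a single edge $f$. It has $X^T_f=X=\sum_rx_r$ and $Z^T_e=z_e-z_f$. The sum over trees in (\ref{vac}) is therefore $1/X$ times the sum of the residues of $\prod_r\Phi(v+z_r,x_r)$ at the points $v=-z_f$. This sum of residues is a contour integral around $v=0$, and so is holomorphic at $z=0$. Its value there is $\Res_{v=0}\prod_r\Phi(v,x_r)$.

Put $\tilde\Phi(v,x)=e^{-x\zeta(v)}\Phi(v,x)$. The Laurent coefficients in $x$ of $\prod_r\tilde\Phi(v,x_r)$ are elliptic functions of $v$ with a single pole, so their residues vanish. Hence
\begin{equation}
\frac1X\Res_{v=0}\prod_r\Phi(v,x_r)
=\Res_{v=0}\frac{e^{X\zeta(v)}-1}{X}\prod_r\tilde\Phi(v,x_r)
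=\Res_{v=0}\int_0^{\zeta(v)}du\prod_re^{ux_r}\tilde\Phi(v,x_r).
\end{equation}
The coefficient of $\prod_rx_r^{a_r-1}$ gives the theorem.

\subsection{Exponent two and supersingular elliptic curves}

\begin{cor}\label{banana}
For $n\ge2$, the form $H_n=H[2,\dots,2]$ with $n$ entries is given by the generating function
\begin{equation}
\big(1-15\,G_4\,t^2-35\,G_6\,t^3\big)^{-1/2}=1+\sum_{n\ge2}\frac{(2n+1)!!}{n!}\,H_n\,t^n .
\end{equation}
\end{cor}

Theorem \ref{dihedral} gives $H_n=2^{-n}\Res\int_0^{\zeta}(\wp-u^2)^n\,du$. Choose the branch $\sqrt\wp\sim1/v$. Then $\zeta-\sqrt\wp=O(v^3)$, and $\wp-u^2=O(v^2)$ on the segment from $\sqrt\wp$ to $\zeta$. We may thus replace the upper limit by $\sqrt\wp$ without changing the residue. Since $\int_0^1(1-u^2)^n\,du=2^nn!/(2n+1)!!$, we obtain formula (1.1).

In the local coordinate $\xi=\wp^{-1/2}$, the differential equation of $\wp$ reads
\begin{equation}
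dv=(1-15G_4\,\xi^4-35G_6\,\xi^6)^{-1/2}\,d\xi .
\end{equation}
The residue of $\xi^{-2n-1}dv$ is the coefficient of $\xi^{2n}$ in this expression, which proves the corollary.

With the standard relations among Eisenstein series, the first cases are
\begin{equation}
H_2=G_4,\quad H_3=G_6,\quad H_4=5G_8,\quad H_5=10G_{10},\quad H_6=14G_{12}+9G_4G_8 .
\end{equation}
A cusp form first appears at five loops, in $H_6$. Denominators do occur for other exponents. Summing $(p_1+p_2+p_3)/(p_1^2p_2^3p_3^2)=0$ gives $H[1,3,2]=-\frac12G_6$, so the factor $L!$ cannot be omitted from Theorem \ref{map}.

Suppose that $\ell=2n+1\ge5$ is prime, and put $a=15G_4$, $b=35G_6$ and $F=1-at^2-bt^3$. Modulo $\ell$ we have $F^{-1/2}\equiv F^n$ up to terms of order $t^\ell$. The polynomial $(2n+1)!!\,H_n/n!$ in $a$ and $b$ is therefore congruent to the coefficient of $x^{\ell-1}$ in $(x^3-ax-b)^{(\ell-1)/2}$. This coefficient is the Hasse invariant of $y^2=x^3-ax-b$. Its zeros are the supersingular elliptic curves in characteristic $\ell$.

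\subsection*{$\bullet$ Bibliographical notes}

Li and Zhou \cite{LZ} evaluate regularized integrals over configurations of points on an elliptic curve by residues, one point at a time. Zhou \cite{Zhou} applies this method to Eisenstein--Kronecker forms. Their method, like repeated one-loop reduction \cite{GK}, provides an algorithm for individual graphs. Theorem \ref{dihedral} is a residue formula of the same type as theirs. We are not aware of an earlier statement of (\ref{vac}), or of the bounds on degree and denominators in Theorem \ref{map}. The coefficients of $F^{-1/2}$ are, up to normalization, one of the families of modular forms that Kaneko and Zagier \cite{KZ} showed to lift the supersingular polynomial. Corollary \ref{banana} identifies them as lattice sums.

\section{Regularization of modular graph forms}

We now restore the conjugate momenta. In this section we show that, if every holomorphic exponent is positive, a modular graph form has a canonical value even when its defining sum diverges. The graph need not be connected. For integers $a_r\ge1$ and $b_r\in\ZZ$, and $\Re\ep_r$ large, set
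\begin{equation}\label{Ceps}
\cC_\Gamma[A,B;\ep]=\sum_{\substack{p\in(\Lambda')^R\\ \Gamma p=0}}\ \prod_{r=1}^R\frac{\tau_2^{a_r}}{p_r^{a_r}\,\bar p_r^{\,b_r}}\Big(\frac{\tau_2}{|p_r|^2}\Big)^{\ep_r}.
\end{equation}
At $\ep=0$ this is the normalization $\cC^+$ of \cite{DK}, up to a power of $\pi$. Let $S_r$ be the array with a single entry $1$ in position $r$, and let $\nabla=2i\tau_2^2\p_\tau$.

\begin{thm}\label{reg}
The sum (\ref{Ceps}) continues holomorphically to the region where all $\Re\ep_r>-1/R$. Its value $\cC_\Gamma[A,B]$ at $\ep=0$ is smooth in $\tau$, is modular covariant, and equals the unregularized sum whenever that sum converges absolutely. It depends linearly on the summand, viewed as a rational function of the flow and its conjugate, and obeys
\begin{equation}\label{nabla}
\nabla\,\cC_\Gamma[A,B]=\sum_{r=1}^Ra_r\,\cC_\Gamma[A+S_r,B-S_r].
\end{equation}
\end{thm}

\subsection{A bound on Gaussian sums}

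The proof rests on an estimate in which a conjugate momentum in the numerator costs nothing at small $t$. For a connected graph and $t_r>0$, let $\Psi=\sum_T\prod_{e\notin T}t_e$ be the Symanzik polynomial.

\begin{lem}\label{gauss}
For integers $\alpha_r,\beta_r\ge0$ there are constants $C$ and $m$, locally uniform in $\tau$, such that for all $0<t_r\le1$ and all $q$,
\begin{equation}
\Big|\sum_{\substack{p\in\Lambda^R\\ \Gamma p=q}}\ \prod_rp_r^{\alpha_r}\,\bar p_r^{\,\beta_r}\,e^{-t_r|p_r|^2}\Big|
\le\frac{C\,(1+|q|)^m}{\Psi\ \prod_rt_r^{\alpha_r}} .
\end{equation}
\end{lem}

To prove the lemma, we introduce sources $j,k\in\CC^R$ and the entire function
\begin{equation}
W(j,k)=\sum_{\Gamma p=q}\exp\Big\{-\sum_rt_r|p_r|^2+j\cdot p+k\cdot\bar p\Big\}.
\end{equation}
By Cauchy's inequality, it suffices to show that $|W|\le C/\Psi$ on the polydisc $|j_r|\le\delta t_r$, $|k_r|\le\delta$, where $\delta=\delta_0/(1+|q|)$ and $\delta_0$ is a small constant.

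The quadratic form $\sum_rt_ru_r^2$ on flows has determinant $\Psi$ in an integer basis. By Kirchhoff's formula, the inverse form on linear functionals $J,K\in\CC^R$ is
\begin{equation}\label{M}
M(J,K)=\frac1\Psi\sum_U\,(J\cdot c_U)(K\cdot c_U)\prod_{e\notin U}t_e .
\end{equation}
Here $U$ runs over the connected spanning subgraphs that contain exactly one cycle $c_U$. Fix a spanning tree $T$, put $Q=Q^T$, and write $tQ$ for the vector with entries $t_rQ_r$. Poisson summation over the $L$ free momenta in (\ref{param}) gives
\begin{equation}\label{poisson}
W=\frac{(\pi/\tau_2)^L}{\Psi}\ e^{-\sum_rt_r|Q_r|^2+j\cdot Q+k\cdot\bar Q}\ \sum_\lambda e^{M(j-t\bar Q+\bar\lambda,\ k-tQ-\lambda)} ,
\end{equation}
where $\lambda$ is supported off $T$ and has entries in $(\pi/\tau_2)\Lambda$.

The form $M$ satisfies four estimates, uniformly in $t$.
\begin{enumerate}
\item We have $|M(tY,K)|\le C|Y||K|$. Indeed, if $r$ lies on $c_U$ then $U\setminus r$ is a spanning tree, so $t_r\prod_{e\notin U}t_e\le\Psi$.
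\item We have $|M(J,\lambda)|\le C|J|\,M(\bar\lambda,\lambda)$. Indeed, $\lambda\cdot c_U$ lies in a fixed lattice, so $|\lambda\cdot c_U|\le C|\lambda\cdot c_U|^2$.
\item We have $M(\bar\lambda,\lambda)\ge|\lambda|^2/C$, because all $t_r\le1$.
\item We have $M(t\bar Q,tQ)\le\sum_rt_r|Q_r|^2$, because the left side is the squared norm of the orthogonal projection of $Q$ onto flows.
\end{enumerate}
At $j=k=0$, the real part of the last exponent in (\ref{poisson}) is $M(t\bar Q,tQ)-M(\bar\lambda,\lambda)$. By item 4, its first term is compensated by the prefactor. Since $|Q|\le C|q|$, items 1 and 2 bound all terms that involve $j$ or $k$ by $C+C\delta_0M(\bar\lambda,\lambda)$. For small $\delta_0$, item 3 then gives
\begin{equation}
|W|\le\frac C\Psi\sum_\lambda e^{-M(\bar\lambda,\lambda)/2}\le\frac{C'}\Psi ,
\end{equation}
which proves the lemma.

\subsection{Proof of Theorem \ref{reg}}

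On each edge put $N=\max(a,b)\ge1$, $\alpha=N-a$ and $\beta=N-b$. For $p\neq0$,
\begin{equation}\label{schw}
\frac1{p^a\,\bar p^{\,b}\,|p|^{2\ep}}=\frac{p^\alpha\,\bar p^{\,\beta}}{(N+\ep-1)!}\int_0^\infty dt\ t^{N+\ep-1}e^{-t|p|^2},
\end{equation}
where the factorial is defined by Euler's integral. For every $p\in\Lambda$, including $p=0$, let $\phi(p)$ be the contribution of $0<t<1$ to the right side. Let $\psi(p)$ be the contribution of $t>1$ when $p\ne0$, and put $\psi(0)=-\phi(0)$. Then $\phi+\psi$ equals (\ref{schw}) on $\Lambda'$ and vanishes at $0$. Moreover $\psi$ is holomorphic for $\Re\ep>-1$ and decays faster than any power of $p$.

We expand the product of the factors $\phi_r+\psi_r$. In each term, the edges that carry $\phi$ form a subgraph, whose external momenta $q$ are linear in the momenta of the other edges. It suffices to continue the sum over each connected component of this subgraph, with a bound that is polynomial in $q$.

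Suppose that all $\Re\ep_r\ge\ep_0$, where $-1/R<\ep_0<0$. Since $N_r-\alpha_r=a_r\ge1$, Lemma \ref{gauss} bounds the integrand in $t$ by a polynomial in $|q|$ times $\Psi^{-1}\prod_rt_r^{\ep_0}$. To integrate this bound over a component with $n$ edges, consider the sector $t_1\le\cdots\le t_n\le1$. Let $L_i$ be the number of loops formed by the first $i$ edges. The edges with $L_i>L_{i-1}$ are the complement of a spanning tree, so their product is a monomial of $\Psi$. With $t_i=\xi_i\xi_{i+1}\cdots\xi_n$, the integral over the sector is therefore at most
\begin{equation}
\prod_{i=1}^n\int_0^1d\xi_i\ \xi_i^{\,i(1+\ep_0)-L_i-1}.
\end{equation}
No edge joins a vertex to itself, so $L_i\le i-1$. Hence $i(1+\ep_0)-L_i\ge1+i\ep_0>0$, and the integral converges. The other sectors are treated in the same way. This proves the continuation, together with its continuity in $\tau$.

Modular covariance and linearity hold for large $\Re\ep_r$, and persist by continuation. A sum that converges absolutely at $\ep=0$ converges uniformly for $\Re\ep_r\ge0$, and so agrees with the continuation. Finally, $\nabla(\tau_2/p)=(\tau_2/p)^2\,\bar p$ and $\nabla\bar p=0$. For large $\Re\ep_r$ these give (\ref{nabla}) with $a_r+\ep_r$ in place of the coefficient $a_r$. The identity continues to $\ep=0$ in the sense of distributions in $\tau$. Its right side is of the same type as its left side and $\nabla$ is elliptic, so all these functions are smooth.

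\subsection*{$\bullet$ Bibliographical notes}

The regulator is the one Hecke used for $\hat G_2$, applied to each edge as in the analytic regularization of Speer \cite{Spe}. The decomposition into sectors is due to Hepp \cite{Hep}. Li \cite{Li} proved a finiteness theorem of the same kind for graph integrals with holomorphic propagators on elliptic curves. Divergent modular graph forms, and the care needed in using momentum conservation, are discussed in \cite{Ger}.

\section{Laplace equations at all loop orders}

In this section $\Gamma$ is a connected graph with $L\ge1$ loops and no bridge. A bridge would make all the sums vanish. We show that holomorphic cycles lower the loop order, and that repeated differentiation always produces such cycles.

The sources of the Laplace equations belong to the following space. Consider the products
\begin{equation}\label{sources}
g\ \cC_\gamma[A',B'],\qquad g\in\{1,\hat G_2,G_4,G_6,G_8,\dots\},
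\end{equation}
where $\gamma$ is a subgraph of $\Gamma$ with fewer than $L$ loops and all $a'_r\ge1$. The graph without edges has $\cC_\gamma=1$. Let $\cW$ be the smallest vector space that contains these products and is stable under $\p_\tau$, $\p_{\bar\tau}$ and multiplication by $\tau_2^{\pm1}$.

\subsection{Holomorphic cycles}

\begin{lem}\label{cycle}
If $b_r=0$ on every edge of some cycle $c$, then $\cC_\Gamma[A,B]\in\cW$.
\end{lem}

Reversing an edge changes at most a sign. We may thus label the edges of $c$ by $1,\dots,n$ and orient them along $c$. Their momenta are then $p_r=\ell+k_r$, where $\ell\in\Lambda$ is free, $k_1=0$, and the $k_r$ are fixed by the momenta off $c$. With $\hat\zeta(u)=\zeta(u)-\hat G_2u$, we have
\begin{equation}\label{oneloop}
\sum_{\ell\in\Lambda}\ \prod_{r=1}^n\frac1{\ell+u_r}=\sum_{e=1}^n\rho_e\,\hat\zeta(u_e),\qquad
\rho_e=\prod_{f\ne e}\frac1{u_f-u_e}.
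\end{equation}
For $n\ge3$, this follows from partial fractions and the Weierstrass series for $\zeta$, since $\sum_e\rho_e=\sum_e\rho_eu_e=0$. For $n=2$, the same series proves (\ref{oneloop}) provided we subtract $\ell^{-2}$ from each term with $\ell\ne0$ and add $\hat G_2$ to the sum.

Take $\ep_r$ large off $c$, set $\ep_r=\ep$ on $c$, and let $\ep\to0^+$. If $a_1+\cdots+a_n\ge3$, the sum over $\ell$ converges absolutely, with a bound that is polynomial in the $k_r$. Otherwise $n=2$ and $a_1=a_2=1$, and we subtract $\ell^{-2}|\ell|^{-4\ep}$ from the summand, omitting powers of $\tau_2$. The difference is bounded by $|\ell|^{-3}$ times a polynomial in $|k_2|$, uniformly for $0\le\ep\le1$, and the subtracted sum tends to $\hat G_2$.

In both cases the limit may be taken inside the sum over the momenta off $c$. Up to a sign and a power of $\tau_2$, the sum over $\ell$ becomes the coefficient of $\prod_rx_r^{a_r-1}$ in (\ref{oneloop}) at $u_r=k_r+x_r$.

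In the term with index $e$, we label the momenta off $c$ by the unique flow $p$ that extends them with $p_e=0$. Then $k_f-k_e=p_f$ and $k_e=-p_1$. By (\ref{zeta}), this term is
\begin{equation}
\Big(\hat\zeta(x_e)-\frac\pi{\tau_2}\,\bar p_1\Big)\prod_{f\ne e}\frac1{p_f+x_f-x_e}.
\end{equation}
Let $D$ be the set of edges of $c$ on which $p$ vanishes, so that $e\in D$. For fixed $D$, the required coefficient is a finite combination of monomials $\prod_{f\in c\setminus D}p_f^{-a'_f}$ with $a'_f\ge a_f$. Each is multiplied by $1$, $\hat G_2$, some $G_k$, or $\bar p_1/\tau_2$.

Summing over the remaining momenta gives regulated products of the form (\ref{sources}), times powers of $\tau_2$. The graphs are $\gamma=\Gamma\setminus D$, and they have fewer than $L$ loops. By Theorem \ref{reg}, the resulting identity continues to $\ep_r=0$ off $c$. This proves the lemma.

\subsection{The Laplace system}

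Let $T_\Gamma$ be the Tutte polynomial of $\Gamma$. The value $T_\Gamma(0,1)$ is $n-1$ for the dihedral graph with $n$ edges, and $6$ for the tetrahedron. Write $\Delta=4\tau_2^2\p_\tau\p_{\bar\tau}$.

\begin{thm}\label{laplace}
Let $\cC=\cC_\Gamma[A,B]$ be a modular graph function of weight $w$, with all $a_r,b_r\ge1$ and $\sum_ra_r=\sum_rb_r=w$. Then $\nabla^{w-L+1}\cC\in\cW$, and
\begin{equation}\label{annih}
\prod_{s=1}^{w-L+1}\big(\Delta-s(s-1)\big)\,\cC\ \in\ \cW .
\end{equation}
Consequently $\cC=F_1+\cdots+F_{w-L+1}$, where each $F_s$ is a polynomial in $\Delta$ applied to $\cC$ and
\begin{equation}
\big(\Delta-s(s-1)\big)F_s\in\cW .
\end{equation}
As $A$ and $B$ vary with $\Gamma$ and $w$ fixed, the functions $F_s$ span a space whose dimension modulo $\cW$ is at most
\begin{equation}\label{mult}
T_\Gamma(0,1)^2\,\binom{w+s-2}{L-1}\binom{w-s}{L-1}.
\end{equation}
\end{thm}

To prove the theorem, call an array $B$ of non-negative integers \textit{spanning} if its support meets every cycle. Equivalently, the momenta on its support span the linear forms on flows. Let $\cG_m$ be the space of rational functions on flows generated by the monomials $\prod_rp_r^{-b_r}$ with $B$ spanning and $\sum_rb_r=m$. Then $\cG_m=0$ for $m<L$.

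We use the following result of Brion and Vergne \cite{BV} and Terao \cite{Ter}. For linear forms that span a space of dimension $L$, the inverse monomials of degree $m\ge L$ with spanning support generate a space of dimension $\mu\binom{m-1}{L-1}$. Here $\mu$ is the value at $(1,0)$ of the Tutte polynomial of their matroid. In our case the matroid is dual to that of $\Gamma$, so
\begin{equation}\label{dim}
\dim\cG_m=T_\Gamma(0,1)\binom{m-1}{L-1}.
\end{equation}

Let $\cU_n$ be the span of the forms $\cC_\Gamma[A,B]$ with all $a_r\ge1$, $B$ spanning, $\sum_ra_r=w+n$ and $\sum_rb_r=w-n$. Their summands lie in $\cG_{w+n}\otimes\overline{\cG_{w-n}}$. By the linearity in Theorem \ref{reg},
\begin{equation}\label{dimU}
\dim\cU_n\le\dim\cG_{w+n}\cdot\dim\cG_{w-n}.
\end{equation}
In particular, $\cU_{w-L+1}=0$.

We claim that $\nabla\cU_n\subset\cU_{n+1}+\cW$. Apply (\ref{nabla}) to a generator of $\cU_n$ and consider the term with index $r$. If $b_r=0$, this term has $\bar p_r$ in the numerator. Since $B$ is spanning, $\bar p_r$ is a linear combination of momenta $\bar p_e$ with $b_e\ge1$. Whether or not $b_r$ vanishes, the term is therefore a combination of forms $\cC_\Gamma[A+S_r,B-S_e]$ with $B-S_e$ non-negative. If $B-S_e$ is spanning, the form lies in $\cU_{n+1}$. If not, it vanishes on some cycle, and the form lies in $\cW$ by Lemma \ref{cycle}. This proves the claim.

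Since $\cC\in\cU_0$, induction gives
\begin{equation}\label{ladder}
\nabla^n\cC\in\cU_n+\cW ,
\end{equation}
and the case $n=w-L+1$ is the first assertion. Equation (\ref{annih}) follows from it by the operator identity recorded in subsection 9.5 of \cite{DK},
\begin{equation}\label{op}
\bar\nabla^n\,\tau_2^{-2n}\,\nabla^n=\prod_{s=1}^n\big(\Delta-s(s-1)\big),\qquad \bar\nabla=-2i\tau_2^2\p_{\bar\tau}.
\end{equation}

The numbers $s(s-1)$ are distinct. By Lagrange interpolation, the functions
\begin{equation}
F_s=\prod_{\substack{1\le j\le w-L+1\\ j\ne s}}\frac{\Delta-j(j-1)}{s(s-1)-j(j-1)}\ \cC
\end{equation}
add up to $\cC$, and by (\ref{annih}) they obey the stated equations. The operator defining $F_s$ contains the factor (\ref{op}) with $n=s-1$. Hence $F_s$ is the image of $\nabla^{s-1}\cC$ under a fixed linear operator that preserves $\cW$. By (\ref{ladder}), the $F_s$ span at most $\dim\cU_{s-1}$ dimensions modulo $\cW$. Equations (\ref{dim}) and (\ref{dimU}) then give (\ref{mult}), which completes the proof.

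The proof is constructive, since the sources are generated by (\ref{nabla}) and Lemma \ref{cycle} alone. At weight four, the theorem states that two derivatives reduce the three-loop function $C_{1,1,1,1}$ to lower loop order, and that three derivatives reduce the two-loop function $C_{2,1,1}$. Both statements agree with the explicit equations in subsection 9.5 of \cite{DK}.

\subsection*{$\bullet$ Bibliographical notes}

Differentiating until a holomorphic subgraph appears is the sieve algorithm of \cite{DG}, and (\ref{oneloop}) is the one-loop reduction of \cite{DG,GK} in generating form. An implementation that converts modular graph forms into iterated integrals is given in \cite{CD}. Laplace systems were found for two-loop graphs in \cite{DGV} and for tetrahedral graphs in \cite{KV}. They were developed for functions of depth two in \cite{DKS}, and for modular iterated integrals of length three in \cite{Dre}. Differential equations for generating series of Koba--Nielsen integrals, with any number of points, were derived in \cite{GKS}. These works make it natural to expect a finite system for each graph. What Theorem \ref{laplace} adds is a proof for all graphs that controls the divergent intermediate sums, together with the explicit range of eigenvalues and the bound (\ref{mult}).

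\end{document}
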